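\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of exotic operators]{A short construction of exotic operators on the Hardy spaces of the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson has shown that if $A\subseteq[1,\infty]$ and $A\setminus\{\infty\}$ is closed in $[1,\infty)$, then some operator is bounded on $H^p(\bT^\infty)$ exactly when $p\in A$. We give a short and self-contained proof, based on the variance of an average of independent random variables. The same construction shows that the sets $A$ which can occur are precisely the $F_\sigma$ sets, answering a question of Andersson.
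\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $m_\infty$ be the Haar probability measure on the infinite-dimensional torus $\bT^\infty$, whose points we write as $\chi=(\chi_1,\chi_2,\dots)$. The characters of $\bT^\infty$ are the monomials $\chi^\alpha=\prod_j\chi_j^{\alpha_j}$, where $\alpha$ is a finitely supported sequence of integers. For $1\leq p\leq\infty$, the Hardy space $H^p(\bT^\infty)$ consists of those $f\in L^p(\bT^\infty)$ whose Fourier coefficients
$$\widehat f(\alpha)=\int_{\bT^\infty}f(\chi)\overline{\chi^\alpha}\,\dd m_\infty(\chi)$$
vanish whenever $\alpha$ has a negative entry. We write $\sP$ for the space of analytic polynomials, that is, the trigonometric polynomials in $H^p(\bT^\infty)$. Convolution with products of Fej\'er kernels shows that $\sP$ is dense in $H^p(\bT^\infty)$ for $p<\infty$ and weak-$\ast$ dense in $H^\infty(\bT^\infty)$. An operator on $\sP$ is thus densely defined on all of these spaces at once. The following theorem of Andersson \cite[Theorem 1.1]{And26} shows that no analogue of the Riesz--Thorin theorem holds for such operators. Our main purpose is to give a simple proof of it.

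\begin{theorem}\label{theorem:main}
Suppose that $A\subseteq[1,\infty]$ and that $A\setminus\{\infty\}$ is closed in $[1,\infty)$. Then there is a linear operator $T:\sP\to\sP$ such that, for $1\leq p\leq\infty$, the operator $T$ has a bounded extension to $H^p(\bT^\infty)$ if and only if $p\in A$.
\end{theorem}

Bayart and Masty{\l}o \cite{BM19} showed that the classical real and complex interpolation theorems fail for the spaces $H^p(\bT^\infty)$. Brevig, Ortega-Cerd\`a and Seip \cite[Theorem 1.4]{BOS21a} then obtained operators that are bounded exactly for $p\in\{2,4,\dots,2(n+1)\}$. More recently, Li and Wang \cite{LW26} constructed a Volterra operator that is bounded exactly when $p$ is an even integer. For general $A$, the only earlier proof we know of is the one in \cite{And26}. It locates the maximum in $p$ of the norms of a two-parameter family of rank-one operators, using asymptotics for the beta function and its derivatives. The maximum is amplified by tensor powers, and the resulting operators are combined by a covering argument. The exponent $p=\infty$ is handled by two theorems about Volterra operators on the disk. Our proof needs none of these steps.

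Andersson also asked which sets $A$ can occur. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theorem}\label{theorem:characterization}
The conclusion of Theorem~\ref{theorem:main} holds for a set $A\subseteq[1,\infty]$ if and only if $A$ is an $F_\sigma$ set.
\end{theorem}

For instance, there is an operator that is bounded exactly for rational $p$, but by Baire's theorem there is none that is bounded exactly for irrational $p$.

Our construction starts, as Andersson's does, from the polynomials
$$\Phi_n=\varphi_1\varphi_2\cdots\varphi_n,\qquad\text{where}\qquad\varphi_j(\chi)=\frac{\chi_{2j-1}+\chi_{2j}}{2},$$
and from rank-one operators $f\mapsto2^n\langle f,\Phi_n\rangle g$. Such an operator has norm $\norm{g}_p/\norm{\Phi_n}_p$ on $H^p(\bT^\infty)$. What is new is the choice of $g$. If $\abs{g}=\abs{h\Phi_n}$ and $p<\infty$, then this quotient is the $L^p$-norm of $h$ with respect to the probability measure proportional to $\abs{\Phi_n}^p\,\dd m_\infty$. For large $n$, that measure is concentrated where the average
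$$Y_n=\frac1n\sum_{j=1}^n\bigl(1-\abs{\varphi_j}^2\bigr)$$
is close to $1/(p+2)$. Taking $h$ close to $u(Y_n)$, for any Lipschitz function $u\geq0$, therefore gives an operator of norm close to $u(1/(p+2))$. Since the norm can be prescribed at all exponents simultaneously, a single series of rank-one operators proves the theorem.

The probabilistic ideas are classical: reweighting a product measure so as to move a mean is Cram\'er's change of measure, and recovering $u$ from its values at an empirical mean is the idea of Bernstein's proof of the Weierstrass approximation theorem. A related device appears in \cite[Lemma 3.1]{LW26}, where a particular Laguerre weight is integrated against $\abs{\chi_1+\dots+\chi_d}^p$ by means of the central limit theorem.

\subsection*{Organization}
Section~\ref{section:proof} contains the complete proof of Theorem~\ref{theorem:main}. In Section~\ref{section:consequences} we deduce Theorem~\ref{theorem:characterization} from the same construction.

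\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

The polynomial $\Phi_n$ is the average of the $2^n$ monomials
\begin{equation}\label{eq:monomials}
\chi_{i_1}\chi_{i_2}\cdots\chi_{i_n},\qquad i_j\in\{2j-1,2j\}.
\end{equation}
Let $L_nf=2^n\langle f,\Phi_n\rangle$ be the sum of the Fourier coefficients of $f$ at these monomials. Then $L_n\Phi_n=1$, and $L_n\Phi_m=0$ for $m\neq n$. Moreover, $L_nf=0$ if $f\in\sP$ has degree less than $n$.

Our first lemma is the upper bound in \cite[Lemma 2.2]{And26}. We prove it directly, by the averaging argument that Brevig \cite[Lemma 5]{Bre19} used for linear functions. In the language of \cite{BOS21b}, it says that $\Phi_n$ is a Hilbert point.

\begin{lemma}\label{lemma:averaging}
If $1\leq p\leq\infty$ and $f\in H^p(\bT^\infty)$, then $\abs{L_nf}\,\norm{\Phi_n}_p\leq\norm{f}_p$.
\end{lemma}

\begin{proof}
For $\eta\in\bT^\infty$, consider the rotation
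$$\tau_\eta\chi=(\eta_1\chi_1,\eta_1\chi_2,\ \dots,\ \eta_n\chi_{2n-1},\eta_n\chi_{2n},\ \eta_{n+1}\chi_{2n+1},\ \eta_{n+2}\chi_{2n+2},\ \dots),$$
and set
$$F(\chi)=\int_{\bT^\infty}f(\tau_\eta\chi)\,\overline{\eta_1\cdots\eta_n}\,\dd m_\infty(\eta).$$
Minkowski's inequality gives $\norm{F}_p\leq\norm{f}_p$. By Fubini's theorem, $\widehat F(\alpha)=\widehat f(\alpha)$ if $\alpha_{2j-1}+\alpha_{2j}=1$ for all $j\leq n$ and $\alpha_i=0$ for all $i>2n$, and $\widehat F(\alpha)=0$ otherwise. Since $f\in H^p(\bT^\infty)$, this means that $F$ is the part of the Fourier series of $f$ formed by the monomials \eqref{eq:monomials}.

Now average $F$ over the $2^n$ permutations of the variables generated by the swaps $\chi_{2j-1}\leftrightarrow\chi_{2j}$ for $j\leq n$. This does not increase the norm, and it turns each monomial \eqref{eq:monomials} into $\Phi_n$. The result is therefore $(L_nf)\Phi_n$.
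\end{proof}

Put $x_p=1/(p+2)$ for $1\leq p<\infty$ and $x_\infty=0$, so that $p\mapsto x_p$ is a homeomorphism of $[1,\infty]$ onto $[0,1/3]$. Note that the function $Y_n$ from the introduction is continuous and takes values in $[0,1]$.

\begin{lemma}\label{lemma:concentration}
For each $1\leq p\leq\infty$ there is a $\gamma>0$ such that, for all $n\geq1$,
$$\norm{(Y_n-x_p)\Phi_n}_p\leq n^{-\gamma}\norm{\Phi_n}_p.$$
\end{lemma}

\begin{proof}
Let $p<\infty$, and consider the probability measure $\dd\mu=\norm{\Phi_n}_p^{-p}\abs{\Phi_n}^p\,\dd m_\infty$. Its density is a product of functions of separate pairs of variables, so the functions $1-\abs{\varphi_j}^2$, $j\leq n$, are independent under $\mu$. Under $m_\infty$, each $\abs{\varphi_j}$ is distributed as $\cos t$ with $t$ uniform on $[0,\pi/2]$. Hence
$$\int_{\bT^\infty}\bigl(1-\abs{\varphi_j}^2\bigr)\,\dd\mu=\frac{\int_0^{\pi/2}\sin^2t\,\cos^pt\,\dd t}{\int_0^{\pi/2}\cos^pt\,\dd t}=\frac1{p+2},$$
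where the last equality follows by integrating $(\sin t\cos^{p+1}t)'=(1-(p+2)\sin^2t)\cos^pt$ over $[0,\pi/2]$. Thus, under $\mu$, the function $Y_n$ is an average of $n$ independent variables with values in $[0,1]$ and mean $x_p$, and so its variance is at most $1/n$. Since $\abs{Y_n-x_p}\leq1$, the Cauchy--Schwarz inequality gives
$$\int_{\bT^\infty}\abs{Y_n-x_p}^p\,\dd\mu\leq\int_{\bT^\infty}\abs{Y_n-x_p}\,\dd\mu\leq n^{-1/2}.$$
This is the claim with $\gamma=1/(2p)$.

For $p=\infty$, the inequality $s\leq e^{-(1-s)}$ with $s=\abs{\varphi_j}^2$ gives $\abs{\Phi_n}\leq e^{-nY_n/2}$. Hence $Y_n\abs{\Phi_n}\leq Y_ne^{-nY_n/2}\leq1/n$. As $\norm{\Phi_n}_\infty=1$, we can take $\gamma=1$.
\end{proof}

These two estimates are all we need to construct the operator.

\begin{lemma}\label{lemma:construction}
Let $u_1,u_2,\dots$ be non-negative Lipschitz functions on $[0,1]$. There is a linear operator $T:\sP\to\sP$ with the following properties for every $1\leq p\leq\infty$.
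\begin{enumerate}[(i)]
\item If $\sum_ku_k(x_p)<\infty$, then $T$ has a bounded extension to $H^p(\bT^\infty)$.
\item If $\sup_ku_k(x_p)=\infty$, then $T$ has no bounded extension to $H^p(\bT^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_k\geq1$ be a Lipschitz constant for $u_k$, and choose integers $n_1<n_2<\cdots$ with $n_k\geq(2^kC_k)^k$. By the Weierstrass approximation theorem, there is a trigonometric polynomial $h_k$ with $\norm{h_k-u_k(Y_{n_k})}_\infty\leq2^{-k}$. Multiplying $h_k\Phi_{n_k}$ by a suitable monomial, we obtain a polynomial $g_k\in\sP$ with $\abs{g_k}=\abs{h_k\Phi_{n_k}}$ on $\bT^\infty$. Define
\begin{equation}\label{eq:operator}
Tf=\sum_{k=1}^\infty(L_{n_k}f)\,g_k.
\end{equation}
For $f\in\sP$ the sum is finite, so $T$ maps $\sP$ into $\sP$.

Fix $p$, let $\gamma$ be as in Lemma~\ref{lemma:concentration}, and set $a_k=\norm{g_k}_p/\norm{\Phi_{n_k}}_p$. We have the pointwise bound
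$$\abs{h_k-u_k(x_p)}\leq2^{-k}+C_k\abs{Y_{n_k}-x_p}.$$
The triangle inequality and Lemma~\ref{lemma:concentration} therefore give, for all $k\geq1/\gamma$,
\begin{equation}\label{eq:norms}
\abs{a_k-u_k(x_p)}\leq\frac{\norm{(h_k-u_k(x_p))\Phi_{n_k}}_p}{\norm{\Phi_{n_k}}_p}\leq2^{-k}+C_kn_k^{-\gamma}\leq2^{1-k}.
\end{equation}

In case (i), it follows from \eqref{eq:norms} that $\sum_ka_k<\infty$. By Lemma~\ref{lemma:averaging}, the $k$th term of \eqref{eq:operator} has norm at most $a_k$ as an operator on $H^p(\bT^\infty)$. The series thus converges in operator norm, and its sum is a bounded extension of $T$.

In case (ii), it follows from \eqref{eq:norms} that $\sup_ka_k=\infty$. Since $T\Phi_{n_k}=g_k$, we have $\norm{T\Phi_{n_k}}_p=a_k\norm{\Phi_{n_k}}_p$, so no extension of $T$ is bounded.
\end{proof}

The theorem now follows by taking the $u_k$ to be multiples of distance functions.

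\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply Lemma~\ref{lemma:construction} with
$$u_k(x)=k^2\dist(x,E_k),\qquad\text{where}\qquad E_k=\{1\}\cup\{x_q:q\in A\setminus(k,\infty)\}.$$
(The point $1$ is included only to make $E_k$ non-empty.) If $p\in A$, then $u_k(x_p)=0$ for all large $k$, so (i) applies. If $p\notin A$ and $p<\infty$, then $x_p$ lies outside the compact set $E=\{0,1\}\cup\{x_q:q\in A\}$, which contains every $E_k$. Hence $u_k(x_p)\geq k^2\dist(x_p,E)\to\infty$, and (ii) applies. If $p=\infty\notin A$, then $E_k\subseteq[1/(k+2),1]$. Hence $u_k(x_\infty)\geq k^2/(k+2)\to\infty$, and (ii) applies again.
\end{proof}

For $p\in A$, the extension is a norm limit of weak-$\ast$ continuous (if $p=\infty$) operators of finite rank. It is therefore compact, and it is weak-$\ast$ continuous when $p=\infty$.

\section{Consequences for the possible sets of exponents}\label{section:consequences}

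We first show that the condition in Theorem~\ref{theorem:characterization} is necessary. This part does not depend on the domain being $\sP$.

\begin{lemma}\label{lemma:necessity}
Let $D$ be a subspace of $H^\infty(\bT^\infty)$ that is dense in $H^p(\bT^\infty)$ for all $1\leq p<\infty$, and let $T:D\to H^1(\bT^\infty)$ be linear. The set $A$ of $p\in[1,\infty]$ for which $T$ extends to a bounded operator on $H^p(\bT^\infty)$ is an $F_\sigma$ set.
\end{lemma}

\begin{proof}
By density, $A\setminus\{\infty\}$ is the union of the sets
$$A_N=\{p\in[1,N]:\norm{Tf}_p\leq N\norm{f}_p\text{ for all }f\in D\},\qquad N=1,2,\dots.$$
For each $f\in D$, the function $p\mapsto\norm{f}_p$ is continuous, and $p\mapsto\norm{Tf}_p\in[0,\infty]$ is lower semicontinuous by Fatou's lemma. Hence each $A_N$ is closed. So is $\{\infty\}$, and the result follows.
\end{proof}

For the converse we combine Lemma~\ref{lemma:construction} with a standard partition of unity.

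\begin{proof}[Proof of Theorem~\ref{theorem:characterization}]
Necessity is Lemma~\ref{lemma:necessity} with $D=\sP$. Suppose that $A$ is an $F_\sigma$ set, and write $\{x_p:p\in A\}=\bigcup_{j\geq1}K_j$ with compact sets $K_1\subseteq K_2\subseteq\cdots$. For $x\in[0,1]$, set $d_j(x)=\dist(x,K_j\cup\{1\})$. For $i\geq0$, let $\lambda_i$ be the tent function that equals $1$ at $2^{-i}$, vanishes outside $(2^{-i-1},2^{-i+1})$, and is linear on the two intervals in between. All the $\lambda_i$ vanish at $0$. At each point of $(0,1]$ they sum to $1$, and at most two of them are non-zero.

Apply Lemma~\ref{lemma:construction} to any enumeration of the Lipschitz functions
$$u_{i,j}(x)=j\,\lambda_i(d_j(x)),\qquad i\geq0,\ j\geq1.$$
If $p\in A$, then $d_j(x_p)=0$ for all large $j$. Only finitely many of the numbers $u_{i,j}(x_p)$ are then non-zero, so (i) applies. If $p\notin A$, then $0<d_j(x_p)\leq1$ for every $j$. Hence $\max_iu_{i,j}(x_p)\geq j/2$ for every $j$, and (ii) applies.
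\end{proof}

\end{document}
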